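\documentclass[12pt]{article}
\usepackage{mathrsfs,amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Kk}{\mathscr{K}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\vt}{\,\bar{\otimes}\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\op}{\mathrm{op}}

\title{A direct construction of invariant weights under comonoidal
W$^*$-Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Commer showed that a von Neumann bialgebra has invariant weights
as soon as it is comonoidally W$^*$-Morita equivalent to a von Neumann
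algebraic quantum group $M$. We give a short proof which does not pass through
Galois objects. The bialgebra is realized as a corner of $M\vt B(\Hh)$, and its
right invariant weight is the restriction to this corner of
$\psi\otimes\Tr(h^{-1}\,\cdot\,)$. Here $\psi$ is the right invariant weight of
$M$, and $h$ is an operator of Duflo--Moore type.
\end{abstract}

\section*{Introduction}

In the operator algebraic approach to locally compact quantum groups, the Haar
weights are part of the axioms. Whenever a comultiplication is deformed, one
must therefore prove that such weights are still present. This paper concerns a
class of deformations which includes all twists by unitary 2-cocycles. We begin
with the definitions.

\begin{Def}[\cite{KV2}]\label{DefQG}
A \emph{von Neumann bialgebra} is a von Neumann algebra $M$ with a faithful
normal unital $^*$-homomorphism $\Delta:M\to M\vt M$ such that
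$(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. It is a \emph{von
Neumann algebraic quantum group} if it carries normal semi-finite faithful (nsf)
weights $\varphi$ and $\psi$ with
\[
\varphi((\omega\otimes\iota)\Delta(x))=\varphi(x),\qquad
\psi((\iota\otimes\omega)\Delta(x))=\psi(x)
\]
for every $x\in M^+$ and every normal state $\omega$. One calls $\varphi$
\emph{left invariant} and $\psi$ \emph{right invariant}.
\end{Def}

\begin{Def}[\cite{DC2}]
A \emph{linking weak von Neumann bialgebra} is a triple $(Q,e,\Delta)$, where
$Q$ is a von Neumann algebra, $e\in Q$ is a projection such that $e$ and $f=1-e$
have central support $1$, and $\Delta:Q\to Q\vt Q$ is a coassociative normal
$^*$-homomorphism with $\Delta(e)=e\otimes e$ and $\Delta(f)=f\otimes f$. Two
von Neumann bialgebras are \emph{comonoidally W$^*$-Morita equivalent} if they
are isomorphic to the corners $eQe$ and $fQf$ of such a triple.
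\end{Def}

Our aim is a new proof of the following result, which is Theorem 0.7 of
\cite{DC2}. No separability assumption is made.

\begin{Theorem}[De Commer]\label{Main}
Let $(P,\Delta_P)$ and $(M,\Delta_M)$ be comonoidally W$^*$-Morita equivalent
von Neumann bialgebras. If one of them is a von Neumann algebraic quantum group,
then so is the other.
\end{Theorem}

The proof in \cite{DC2} is a reduction to the theory of Galois objects of
\cite{DC1}, where most of the work is done. That theory starts from the basic
construction for operator valued weights. It equips a Galois object with a Galois
unitary, a scaling group, a modular element and invariant weights, and then
obtains the weight on $P$ from Connes' characterization of spatial derivatives.
Explicit formulas are available for special cocycles \cite{FV} and, as a
consequence of the theorem, for compact $M$ \cite{DC3}. We know of no other proof
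of the general statement, and recent work such as \cite{DCK} quotes it from
\cite{DC2}.

We use no result of \cite{DC1} or \cite{DC2}, and none of the structures just
listed is constructed. Instead we write the weight down. Put $N=eQf$. We find a
unitary $X\in N\vt B(\Hh)$ with $(\Delta\otimes\iota)(X)=X_{13}X_{23}$, and a
non-singular positive operator $h$ on $\Hh$, such that the weight
$\Tr_h=\Tr(h\,\cdot\,)$ is invariant under $z\mapsto X^*(1\otimes z)X$. For a
suitable rank one projection $p$, the right invariant weight of $P$ is then
\begin{equation}\label{Formula}
\psi_P(y)=(\psi\otimes\Tr_{h^{-1}})\bigl(X^*(y\otimes p)X\bigr),\qquad y\in P^+.
\end{equation}
It is invariant because $\Tr_{h^{-1}}$ is invariant under
$z\mapsto X(1\otimes z)X^*$. It is semi-finite because the modular group of
$\psi\otimes\Tr_{h^{-1}}$ preserves the type $I$ factor $X^*(1\otimes B(\Hh))X$,
so that $X^*(1\otimes p)X$ can be chosen analytic.

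Several ingredients are borrowed. Projective corepresentations, and the regular
one in particular, come from \cite{DC1,DC2}. A splitting argument on a type $I$
factor also occurs in \cite{DC1}, where it yields the modular element. The
operator $h$ is modelled on the one of Duflo and Moore \cite{DM}; see \cite{CK}
for quantum groups. Transposing a corepresentation with the help of a positive
operator is the idea behind Woronowicz' manageability \cite{Wor1}. Haar weights
were obtained from weighted traces by Van Daele \cite{VD} and Woronowicz
\cite{Wor2}, with semi-finiteness to be checked in each example. Finally,
Propositions \ref{PropConj} and \ref{PropScal} adapt the usual treatment of
(relatively) invariant weights, as in \cite{KV1} and \cite[Proposition 2.4]{Vae}.
Our contribution is formula \eqref{Formula}, and the observation that these tools
suffice to verify it.

The paper is arranged as follows. \emph{The first section} lists the standard
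results that we quote. \emph{The second section} produces $X$ and $h$. \emph{The
third section} establishes the two properties of $h$ that we need, and proves
Theorem \ref{Main}. \emph{The fourth section} records the application to
2-cocycles.

\section{Preliminaries}

\subsection{Notation}

Until the end of the third section, $(Q,e,\Delta)$ is a linking weak von Neumann
bialgebra,
\[
f=1-e,\qquad P=eQe,\qquad N=eQf,\qquad M=fQf,
\]
and $(M,\Delta)$ is a von Neumann algebraic quantum group with invariant weights
$\varphi$ and $\psi$. The units of $P$ and $M$ are also written $1$, and
$\Delta^{\op}$ is $\Delta$ followed by the flip.

Scalar products are linear in the second variable. We put
$\omega_{\xi,\eta}=\langle\xi,\,\cdot\,\eta\rangle$ and
$\theta_{\xi,\eta}=\langle\eta,\,\cdot\,\rangle\xi$, and abbreviate
$\omega_\xi=\omega_{\xi,\xi}$ and $\theta_\xi=\theta_{\xi,\xi}$.

Let $Q$ act in standard form on $\Kk$, and put $\Kk_1=e\Kk$ and $\Kk_2=f\Kk$.
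Every normal state on $P$ is a vector state from $\Kk_1$, and every
$\omega\in N_*$ equals $\omega_{\zeta',\zeta}$ for some $\zeta'\in\Kk_1$ and
$\zeta\in\Kk_2$. For $\omega_1,\omega_2\in N_*$, we write
$\omega_1*\omega_2=(\omega_1\otimes\omega_2)\Delta\in N_*$. For
$Z\in Q\vt B(\Hh)$, we denote the two kinds of slices by
\[
Z(\omega)=(\omega\otimes\iota)(Z),\qquad
Z(\zeta',\zeta)=Z(\omega_{\zeta',\zeta}),\qquad
Z[\xi,\eta]=(\iota\otimes\omega_{\xi,\eta})(Z).
\]
A bounded operator $Z:\Kk_2\otimes\Hh\to\Kk_1\otimes\Hh$ belongs to $N\vt B(\Hh)$
if $Z(\zeta',\zeta)$ depends only on $\omega_{\zeta',\zeta}|_N$, since $Z$ then
commutes with $Q'\otimes1$. We call an element of $N\vt B(\Hh)$ \emph{unitary} if
it is unitary from $\Kk_2\otimes\Hh$ onto $\Kk_1\otimes\Hh$.

\subsection{Weights}

The following facts can be found in Chapters VII--IX of \cite{Tak}. For a normal
weight $\mu$, we write $\Nn_\mu=\{x\mid\mu(x^*x)<\infty\}$.

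\begin{enumerate}
\item[(W1)] The GNS map of a normal weight is closed for the $\sigma$-weak and
weak topologies. If $\mu$ is nsf and $a$ is entire for the modular group
$\sigma^\mu$, then $\Nn_\mu a\subseteq\Nn_\mu$.

\item[(W2)] The normal semi-finite weights on $B(\Hh)$ are the weights $\Tr_h$,
with $h$ positive self-adjoint, determined by
$\Tr_h(\theta_\xi)=\|h^{1/2}\xi\|^2$ (read as $\infty$ outside the domain
$\Dd(h^{1/2})$). If $h$ is non-singular, then $\Tr_h$ is faithful, with modular
group $\Ad h^{it}$.

\item[(W3)] For nsf weights, $\mu_1\otimes\mu_2=\mu_2\circ(\mu_1\otimes\iota)$ is
nsf, with modular group $\sigma^{\mu_1}_t\otimes\sigma^{\mu_2}_t$. Here
$\mu_1\otimes\iota$ takes values in the extended positive cone. Each element of
this cone is the supremum of an increasing sequence of bounded ones, and normal
weights extend normally to it.
\end{enumerate}

\subsection{Quantum groups}

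We need five general facts about $(M,\Delta)$. For (Q1) and (Q3), see
\cite[Section 1]{KV2}.

\begin{enumerate}
\item[(Q1)] There is a unitary $W$ on $\Ll^2(M)\otimes\Ll^2(M)$ with
$\Delta(x)=W^*(1\otimes x)W$, such that the $\sigma$-weak closure $\widehat M$ of
the slices $(\omega\otimes\iota)(W)$ is a von Neumann algebra. With $\Gamma$ the
GNS map of $\psi$, there is a unitary $V\in B(\Ll^2(M))\vt M$ with
$(\iota\otimes\omega)(V)\Gamma(x)=\Gamma((\iota\otimes\omega)\Delta(x))$.

\item[(Q2)] (\cite[Proposition 3.1]{KV2}) It suffices to require the two
identities of Definition \ref{DefQG} on positive elements of finite weight. They
then hold on all of $M^+$, and moreover
\[
(\psi\otimes\iota\otimes\iota)(\Delta\otimes\iota)(b)
=1\otimes(\psi\otimes\iota)(b),\qquad b\in(M\vt B(\Hh))^+.
\]

\item[(Q3)] The antipode is $S=R\tau_{-i/2}$, where $R$ is an involutive
$^*$-anti-automorphism commuting with the scaling group $\tau$. Thus
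$S^2\subseteq\tau_{-i}$. One has
$\Delta\sigma^\psi_t=(\sigma^\psi_t\otimes\tau_{-t})\Delta$, and
$\psi\sigma_t^\varphi=\nu^{-t}\psi$ for some $\nu>0$.

\item[(Q4)] (\cite[Theorem 1.6]{Wor1} with \cite[Proposition 6.10]{KV1}) If
$U\in M\vt B(\Hh)$ is a unitary corepresentation, that is, a unitary with
$(\Delta\otimes\iota)(U)=U_{13}U_{23}$, then $U[\xi,\eta]\in\Dd(S)$ and
$S(U[\xi,\eta])=(U^*)[\xi,\eta]$.

\item[(Q5)] (\cite[Theorem 2.7]{Vae}) Let $\alpha:A\to M\vt A$ be a coaction on a
von Neumann algebra, that is, a faithful normal unital $^*$-homomorphism with
$(\Delta\otimes\iota)\alpha=(\iota\otimes\alpha)\alpha$. Then
\[
\alpha(A)=\{b\in M\vt A\mid(\Delta\otimes\iota)(b)=(\iota\otimes\alpha)(b)\}.
\]
\end{enumerate}

Note that $\Nn_\varphi\cap\Nn_\psi$ is $\sigma$-weakly dense in $M$. Indeed, by
(Q3), Gaussian smoothing along $\sigma^\varphi$ preserves $\Nn_\psi$. If
$a\in\Nn_\psi$ is so smoothed, then
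$\Nn_\varphi a\subseteq\Nn_\varphi\cap\Nn_\psi$ by (W1).

The next lemma is a variant of a familiar argument from \cite{KV1}. We use it
twice, in situations similar to those of \cite[Section 4]{BCV} and
\cite[Section 4.4]{BDS}.

\begin{Lem}\label{LemProj}
If $q\in M\vt B(\Hh)$ is a projection with
$(\Delta\otimes\iota)(q)\leq1\otimes q$, then $(\Delta\otimes\iota)(q)=1\otimes q$.
\end{Lem}

\begin{proof}
The hypothesis says that $(1-q_{23})W_{12}^*q_{23}=0$. Slicing the first leg
gives $(1-q)(\widehat M\otimes1)q=0$. As $\widehat M$ is self-adjoint, $q$
commutes with $\widehat M\otimes1$. Hence $q_{23}$ commutes with $W_{12}$.
\end{proof}

\section{Projective corepresentations with an invariant density}

\begin{Def}
A \emph{projective corepresentation} on a Hilbert space $\Hh\neq0$ is a unitary
$X\in N\vt B(\Hh)$ with $(\Delta\otimes\iota)(X)=X_{13}X_{23}$, or equivalently
$X(\omega_1*\omega_2)=X(\omega_1)X(\omega_2)$ for $\omega_1,\omega_2\in N_*$. It
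defines a coaction
\[
\alpha:B(\Hh)\to M\vt B(\Hh),\qquad\alpha(z)=X^*(1\otimes z)X.
\]
An \emph{invariant density} for $X$ is a positive self-adjoint operator $h$ such
that $\Tr_h((\omega\otimes\iota)\alpha(z))=\Tr_h(z)$ for all $z\in B(\Hh)^+$ and
all normal states $\omega$ on $M$.
\end{Def}

We will often use the identity
\begin{equation}\label{EqCoef}
\alpha(\theta_{\xi,\xi'})[\eta,\eta']=X[\xi,\eta]^*X[\xi',\eta'].
\end{equation}

Let $\Nn=\{x\in Qf\mid\psi(x^*x)<\infty\}$, and let $\Gamma:\Nn\to\Ll$ be the map
into its completion for the scalar product $\psi(x^*y)$. This is the GNS
construction of the normal weight $\psi(f\,\cdot\,f)$ on $Q$. So $\Gamma$ is
closed, $Q$ acts normally on $\Ll$, and $f\Ll=\Ll^2(M)$. The following is the
regular corepresentation of \cite[Proposition 2.3]{DC2}, whose short construction
we include.

\begin{Prop}\label{PropReg}
There is a projective corepresentation $X$ on $e\Ll$ such that
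\begin{equation}\label{EqReg}
X(\omega)\Gamma(x)=\Gamma((\iota\otimes\omega)\Delta(x)),
\qquad x\in N\cap\Nn,\quad\omega\in N_*.
\end{equation}
\end{Prop}

\begin{proof}
Let $(\epsilon_i)$ be an orthonormal basis of $\Kk$. For $x\in\Nn$ and
$\zeta\in\Kk_2$, put $x_i=(\iota\otimes\omega_{\epsilon_i,\zeta})\Delta(x)$. Then
$\sum_ix_i^*x_i=(\iota\otimes\omega_\zeta)\Delta(x^*x)$, so right invariance
gives $\sum_i\|\Gamma(x_i)\|^2=\|\zeta\|^2\|\Gamma(x)\|^2$. By polarization in
both variables, we obtain an isometry
\[
T:\Kk_2\otimes\Ll\to\Kk\otimes\Ll,\qquad
T(\zeta\otimes\Gamma(x))=\sum_i\epsilon_i\otimes\Gamma(x_i).
\]
For $q\in Q$ we have
$(qx)_i=\sum_j(\iota\otimes\omega_{\epsilon_i,\epsilon_j})(\Delta(q))\,x_j$. As
$\Gamma$ is closed, it follows that $T(1\otimes q)=\Delta^{\op}(q)T$. In
particular, $T$ restricts to an isometry
$X:\Kk_2\otimes e\Ll\to\Kk_1\otimes e\Ll$. Closedness of $\Gamma$ also gives
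\eqref{EqReg}. This formula shows that $X\in N\vt B(e\Ll)$ and, by
coassociativity, that $X(\omega_1*\omega_2)=X(\omega_1)X(\omega_2)$.

On $\Kk_2\otimes f\Ll$, the operator $T$ is the unitary $V$ of (Q1) with its legs
flipped. So the range of $T$ contains $\Kk_2\otimes f\Ll$, and hence the range of
$\Delta^{\op}(v)$ for every $v\in N$. Since $f$ has central support $1$, we can
write $e=\sum_kv_kv_k^*$ with partial isometries $v_k\in N$. Then
$e\otimes e=\sum_k\Delta^{\op}(v_k)\Delta^{\op}(v_k)^*$, and $X$ is onto.
\end{proof}

\begin{Prop}\label{PropDens}
There exists a projective corepresentation with a non-singular invariant density.
\end{Prop}

\begin{proof}
Take $X$ from Proposition \ref{PropReg}. Choose a non-zero
$y\in N\cdot(\Nn_\varphi\cap\Nn_\psi)$, so that $\varphi(y^*y)$ and $\psi(y^*y)$
are finite. Put $\eta=\Gamma(y)$, and define a non-zero normal weight on
$B(e\Ll)$ by
\[
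\mu(z)=\varphi\bigl(\alpha(z)[\eta,\eta]\bigr).
\]
For a normal state $\omega$ on $M$, the coaction property and left invariance give
\[
\mu((\omega\otimes\iota)\alpha(z))
=\varphi\bigl((\omega\otimes\iota)\Delta(\alpha(z)[\eta,\eta])\bigr)=\mu(z).
\]

We show that $\mu$ is semi-finite. Consider the vectors $\xi\in e\Ll$ for which
there is $\rho\in N_*$ with $\langle\xi,\Gamma(x)\rangle=\rho(x)$ for all
$x\in N\cap\Nn$. They are dense. Indeed, if $\chi\in e\Ll$ is orthogonal to all of
them, then by Hahn--Banach $(0,\chi)$ lies in the closed graph of $\Gamma$, so
$\chi=0$. For such a $\xi$, with $\rho=\omega_{\zeta',\zeta}$, formula
\eqref{EqReg} gives $X[\xi,\eta]=(\rho\otimes\iota)\Delta(y)$. Hence, by
\eqref{EqCoef},
\[
\mu(\theta_\xi)=\varphi\bigl(X[\xi,\eta]^*X[\xi,\eta]\bigr)
\leq\|\zeta'\|^2\varphi\bigl((\omega_\zeta\otimes\iota)\Delta(y^*y)\bigr)<\infty.
\]
So $\mu=\Tr_h$ for an invariant density $h\neq0$.

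It remains to remove the kernel of $h$. Let $r$ be the projection onto it. As
$\mu(r)=0$, invariance shows that each $(\omega\otimes\iota)\alpha(r)$ is
supported by $r$. Thus $\alpha(r)\leq1\otimes r$, and
\[
(\Delta\otimes\iota)\alpha(r)=(\iota\otimes\alpha)\alpha(r)
\leq(\iota\otimes\alpha)(1\otimes r)=1\otimes\alpha(r).
\]
By Lemma \ref{LemProj}, equality holds. As $\iota\otimes\alpha$ is injective, we
get $\alpha(r)=1\otimes r$. So $X$ commutes with $1\otimes r$, and we may restrict
$X$ and $h$ to $\Hh=(\ker h)^\perp$.
\end{proof}

\section{Construction of the invariant weights}

Fix a projective corepresentation $X$ on $\Hh$, with coaction $\alpha$ and
non-singular invariant density $h$. We write $\xi\mapsto\overline\xi$ for the
anti-unitary from $\Hh$ onto its conjugate space $\overline\Hh$.

\subsection{Transposition}

The invariance of $\Tr_h$ says that a twisted transpose of $X$ is isometric. We
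first show that this transpose is unitary.

\begin{Prop}\label{PropConj}
There is a unitary $Y\in N\vt B(\overline\Hh)$ such that
\begin{equation}\label{EqY}
Y\bigl[\,\overline\eta,\overline{h^{1/2}\xi}\,\bigr]=X[\xi,h^{1/2}\eta],
\qquad\xi,\eta\in\Dd(h^{1/2}).
\end{equation}
Moreover, if $U=X_{12}^*Y_{13}\in M\vt B(\Hh\otimes\overline\Hh)$, then $U^*$ is a
unitary corepresentation of $M$.
\end{Prop}

\begin{proof}
Let $(\epsilon_i)$ be an orthonormal basis of $\Kk_1$. For $\zeta\in\Kk_2$ and
$\xi\in\Dd(h^{1/2})$, put $\xi_i=X(\epsilon_i,\zeta)^*\xi$. Then
$(\omega_\zeta\otimes\iota)\alpha(\theta_\xi)=\sum_i\theta_{\xi_i}$, so invariance
gives $\sum_i\|h^{1/2}\xi_i\|^2=\|\zeta\|^2\|h^{1/2}\xi\|^2$. As $h^{1/2}$ has
dense range, polarization yields an isometry
\[
Y:\Kk_2\otimes\overline\Hh\to\Kk_1\otimes\overline\Hh,\qquad
Y\bigl(\zeta\otimes\overline{h^{1/2}\xi}\bigr)
=\sum_i\epsilon_i\otimes\overline{h^{1/2}\xi_i}.
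\]
Since $h^{1/2}$ is closed, each $X(\omega)^*$ with $\omega\in N_*$ preserves
$\Dd(h^{1/2})$, and
\[
Y(\omega)\overline{h^{1/2}\xi}=\overline{h^{1/2}X(\omega)^*\xi}.
\]
This formula implies that $Y\in N\vt B(\overline\Hh)$, that \eqref{EqY} holds, and
that $Y(\omega_1*\omega_2)=Y(\omega_2)Y(\omega_1)$. The last identity means
$(\Delta\otimes\iota)(Y)=Y_{23}Y_{13}$.

Now count $\Hh\otimes\overline\Hh$ as a single leg. The isometry $U$ then
satisfies $(\Delta\otimes\iota)(U)=U_{23}U_{13}$. For the projection $q=UU^*$, we
find
\[
(\Delta\otimes\iota)(q)=U_{23}\,q_{13}\,U_{23}^*\leq U_{23}U_{23}^*=1\otimes q.
\]
By Lemma \ref{LemProj}, equality holds, which forces $q=1$. So $U$ is unitary, and
hence so is $Y$.
\end{proof}

We draw two consequences. The first will give the invariance of \eqref{Formula},
and the second its semi-finiteness.

\begin{Prop}\label{PropInv}
Let $\omega$ be a normal state on $P$, and let $z\in B(\Hh)^+$ satisfy
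$\Tr_{h^{-1}}(z)<\infty$. Then
\[
\Tr_{h^{-1}}\bigl((\omega\otimes\iota)(X(1\otimes z)X^*)\bigr)=\Tr_{h^{-1}}(z).
\]
\end{Prop}

\begin{proof}
As $z$ is a sum of positive rank one operators of finite weight, we may assume
that $z=\theta_{h^{1/2}\eta}$ with $\eta\in\Dd(h^{1/2})$. Write
$\omega=\omega_\zeta$ with $\zeta\in\Kk_1$, and let $(\epsilon_j)$ be an
orthonormal basis of $\Kk_2$. Then
\[
(\omega\otimes\iota)(X(1\otimes z)X^*)=\sum_j\theta_{\chi_j},\qquad
\chi_j=X(\zeta,\epsilon_j)h^{1/2}\eta.
\]
Define $\eta_j\in\Hh$ by $\overline{\eta_j}=Y(\zeta,\epsilon_j)^*\overline\eta$.
By \eqref{EqY}, $\langle\xi,\chi_j\rangle=\langle h^{1/2}\xi,\eta_j\rangle$ for
all $\xi\in\Dd(h^{1/2})$. So $\eta_j\in\Dd(h^{1/2})$ and $\chi_j=h^{1/2}\eta_j$.
Since $Y$ is unitary,
\[
\sum_j\|h^{-1/2}\chi_j\|^2=\sum_j\|\eta_j\|^2
=\|Y^*(\zeta\otimes\overline\eta)\|^2=\|\eta\|^2=\Tr_{h^{-1}}(z).\qedhere
\]
\end{proof}

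\begin{Prop}\label{PropScal}
For $t\in\mathbb R$, we have
$\alpha\circ\Ad h^{it}=(\tau_t\otimes\Ad h^{it})\circ\alpha$.
\end{Prop}

\begin{proof}
Let $\xi,\eta,\xi',\eta'$ lie in a spectral subspace of $h$ for an interval
$[1/n,n]$. Apply (Q4) to the corepresentation $U^*=Y_{13}^*X_{12}$ and the vectors
$\xi'\otimes\overline{h^{1/2}\xi}$ and $\eta'\otimes\overline{h^{-1/2}\eta}$. By
\eqref{EqY}, the result is
\[
S\bigl(X[\xi,\eta]^*X[\xi',\eta']\bigr)=X[\eta',\xi']^*X[h^{-1}\eta,h\xi].
\]
The right hand side has the same form as the argument of $S$, so we can apply $S$
again:
\[
\tau_{-i}\bigl(X[\xi,\eta]^*X[\xi',\eta']\bigr)
=X[h\xi,h^{-1}\eta]^*X[h^{-1}\xi',h\eta'].
\]
Hence the entire $M$-valued function
\[
u(w)=X[h^{iw}\xi,h^{i\bar w}\eta]^*\,X[h^{i\bar w}\xi',h^{iw}\eta']
\]
satisfies $u(w-i)=\tau_{-i}(u(w))$. It is bounded on horizontal strips.

Let $\omega\in M_*$ be such that $t\mapsto\omega\circ\tau_t$ has an entire
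extension $w\mapsto\omega_w$. This extension is bounded on horizontal strips, and
$\omega_w\circ\tau_{-i}\subseteq\omega_{w-i}$. So the entire function
$w\mapsto\omega_{-w}(u(w))$ has period $i$ and is bounded. By Liouville's theorem
it is constant. Such $\omega$ are dense in $M_*$, so $u(t)=\tau_t(u(0))$ for real
$t$. By \eqref{EqCoef}, this reads
\[
\alpha(h^{it}\theta_{\xi,\xi'}h^{-it})[h^{it}\eta,h^{it}\eta']
=\tau_t\bigl(\alpha(\theta_{\xi,\xi'})[\eta,\eta']\bigr).
\]
The proposition follows by density and normality.
\end{proof}

\subsection{The weight on $P$}

Let $\Psi$ be the nsf weight $\psi\otimes\Tr_{h^{-1}}$ on $M\vt B(\Hh)$. Its
modular group is $\sigma^\Psi_t=\sigma^\psi_t\otimes\Ad h^{-it}$.

\begin{Lem}\label{LemAn}
There is a rank one projection $p\in B(\Hh)$ such that $\alpha(p)$ is entire for
$\sigma^\Psi$.
\end{Lem}

\begin{proof}
Put $\beta_t=\sigma_t^\psi\otimes\tau_{-t}\otimes\Ad h^{-it}$. By (Q3) and
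Proposition \ref{PropScal} respectively,
\[
(\Delta\otimes\iota)\sigma_t^\Psi=\beta_t(\Delta\otimes\iota),\qquad
(\iota\otimes\alpha)\sigma_t^\Psi=\beta_t(\iota\otimes\alpha).
\]
By (Q5), $\sigma^\Psi$ therefore preserves $\alpha(B(\Hh))$. A $\sigma$-weakly
continuous one-parameter automorphism group of $B(\Hh)$ is implemented by a
strongly continuous unitary group \cite[Example 3.2.35]{BR}. So
$\sigma_t^\Psi\circ\alpha=\alpha\circ\Ad e^{itA}$ for some self-adjoint operator
$A$. Take $p=\theta_\xi$, with $\xi$ a unit vector in a spectral subspace of $A$
for a bounded interval.
\end{proof}

\begin{Prop}\label{PropWeight}
With $p$ as in Lemma \ref{LemAn}, formula \eqref{Formula} defines an nsf weight
$\psi_P$ on $P$. It satisfies $\psi_P((\iota\otimes\omega)\Delta(y))=\psi_P(y)$
for every normal state $\omega$ on $P$ and every $y\in P^+$ with
$\psi_P(y)<\infty$.
\end{Prop}

\begin{proof}
Conjugation by $X$ identifies $P\vt B(\Hh)$ with $M\vt B(\Hh)$. As $p$ has rank
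one, the map
\[
\pi(y)=X^*(y\otimes p)X
\]
is a $^*$-isomorphism of $P$ onto the corner of $M\vt B(\Hh)$ cut out by
$\alpha(p)$. So $\psi_P=\Psi\circ\pi$ is normal and faithful. By (W1), the
$\sigma$-weakly dense subspace $\alpha(p)\Nn_\Psi\,\alpha(p)$ of this corner lies
in $\Nn_\Psi$. Hence $\psi_P$ is semi-finite.

Let $y$ and $\omega$ be as in the statement, and put
$y'=(\iota\otimes\omega)\Delta(y)$. Consider the normal completely positive map
\[
F:M\vt B(\Hh)\to B(\Hh),\qquad F(b)=(\omega\otimes\iota)(XbX^*).
\]
Since
$(\Delta\otimes\iota)\pi(y)=X_{23}^*X_{13}^*(\Delta(y)\otimes p)X_{13}X_{23}$, we
have
\[
\pi(y')=(\iota\otimes F)\bigl((\Delta\otimes\iota)\pi(y)\bigr).
\]
Write $(\psi\otimes\iota)\pi(y)=\sup_nz_n$ with an increasing sequence
$z_n\in B(\Hh)^+$. Then $\sup_n\Tr_{h^{-1}}(z_n)=\psi_P(y)<\infty$. By (Q2),
$(\psi\otimes\iota\otimes\iota)(\Delta\otimes\iota)\pi(y)=\sup_n1\otimes z_n$.
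Evaluating this on $\rho\circ F$ for $\rho\in B(\Hh)_*^+$, we get
\[
(\psi\otimes\iota)\pi(y')=\sup_nF(1\otimes z_n).
\]
Proposition \ref{PropInv} now gives
\[
\psi_P(y')=\sup_n\Tr_{h^{-1}}(F(1\otimes z_n))
=\sup_n\Tr_{h^{-1}}(z_n)=\psi_P(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{Main})]
After exchanging $e$ and $f$ if necessary, we may assume that $M=fQf$ is a von
Neumann algebraic quantum group. Propositions \ref{PropDens} and \ref{PropWeight}
provide an nsf weight on $P$ which is right invariant on positive elements of
finite weight. The triple $(Q,e,\Delta^{\op})$ is again a linking weak von Neumann
bialgebra, and $(M,\Delta^{\op})$ is a quantum group with the roles of $\varphi$
and $\psi$ exchanged. The same propositions thus provide an nsf weight on $P$
which is left invariant for $\Delta$ on positive elements of finite weight. By
(Q2), now applied to $P$, both weights are invariant on all of $P^+$.
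\end{proof}

\section{Twisting by a 2-cocycle}

We end by recovering the twisting theorem of \cite{DC1}.

\begin{Cor}
Let $(M,\Delta)$ be a von Neumann algebraic quantum group, and let
$\Omega\in M\vt M$ be a unitary with
\[
(\Omega\otimes1)(\Delta\otimes\iota)(\Omega)
=(1\otimes\Omega)(\iota\otimes\Delta)(\Omega).
\]
Then $(M,\Omega\Delta(\,\cdot\,)\Omega^*)$ is a von Neumann algebraic quantum
group.
\end{Cor}

\begin{proof}
Put $\Omega_1=\Omega$, $\Omega_2=1$ and $Q=M_2(\mathbb C)\otimes M$. Identify
$Q\vt Q$ with $M_2(\mathbb C)\otimes M_2(\mathbb C)\otimes(M\vt M)$, and define
\[
\Delta_Q(e_{ij}\otimes x)=e_{ij}\otimes e_{ij}\otimes\Omega_i\Delta(x)\Omega_j^*.
\]
This normal $^*$-homomorphism is coassociative by the cocycle identity. So
$(Q,e_{11}\otimes1,\Delta_Q)$ links the twisted bialgebra with $(M,\Delta)$, and
Theorem \ref{Main} applies.
\end{proof}

\emph{Remark:} In this case $e\Ll=\Ll^2(M)$, and the unitary of Proposition
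\ref{PropReg} is $\Omega V$ with its legs flipped. So \eqref{Formula} expresses
the twisted Haar weight through $\Omega$, $V$, $\varphi$, $\psi$ and the choice of
two vectors.

\begin{thebibliography}{99}

\bibitem{BCV} M.~Brannan, A.~Chirvasitu and A.~Viselter, Actions, quotients and
lattices of locally compact quantum groups, arXiv:1912.00227.

\bibitem{BDS} M.~Brannan, M.~Daws and E.~Samei, Completely bounded
representations of convolution algebras of locally compact quantum groups,
arXiv:1107.2094.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum
Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{CK} M.~Caspers and E.~Koelink, Modular properties of matrix coefficients
of corepresentations of a locally compact quantum group, arXiv:1003.2278.

\bibitem{DC1} K.~De Commer, Galois objects and cocycle twisting for locally
compact quantum groups, \emph{J. Operator Theory} \textbf{66} (2011), 59--106.

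\bibitem{DC2} K.~De Commer, Comonoidal W$^*$-Morita equivalence for von Neumann
bialgebras, arXiv:1004.0824.

\bibitem{DC3} K.~De Commer, On projective representations for compact quantum
groups, arXiv:1006.2278.

\bibitem{DCK} K.~De Commer and J.~Krajczok, The standard construction for cocycle
twisted and braided tensor product W$^*$-algebras, arXiv:2508.00595.

\bibitem{DM} M.~Duflo and C.~C.~Moore, On the regular representation of a
nonunimodular locally compact group, \emph{J. Funct. Anal.} \textbf{21} (1976),
209--243.

\bibitem{FV} P.~Fima and L.~Vainerman, Twisting and Rieffel's deformation of
locally compact quantum groups. Deformation of the Haar measure, arXiv:0801.1906.

\bibitem{KV1} J.~Kustermans and S.~Vaes, Locally compact quantum groups,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{33} (2000), 837--934.

\bibitem{KV2} J.~Kustermans and S.~Vaes, Locally compact quantum groups in the
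von Neumann algebraic setting, \emph{Math. Scand.} \textbf{92} (2003), 68--92.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Vae} S.~Vaes, The unitary implementation of a locally compact quantum
group action, \emph{J. Funct. Anal.} \textbf{180} (2001), 426--480.

\bibitem{VD} A.~Van Daele, The Haar measure on some locally compact quantum
groups, arXiv:math/0109004.

\bibitem{Wor1} S.~L.~Woronowicz, From multiplicative unitaries to quantum groups,
\emph{Internat. J. Math.} \textbf{7} (1996), 127--149.

\bibitem{Wor2} S.~L.~Woronowicz, Haar weight on some quantum groups, in
\emph{Group 24: Physical and Mathematical Aspects of Symmetries}, Institute of
Physics, 2003.

\end{thebibliography}

\end{document}
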